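\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\nw}[1]{\|#1\|_{W}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\begin{document}

\title{Range of Validity of the Magnetoexciton Picture in Quantum Hall Droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the lowest state of a $\nu=1$ droplet of $N$ electrons with $L\le N$ extra units of angular momentum is the magnetoexciton of Oaknin \emph{et al.} For the Coulomb and the contact interaction we prove that their overlap tends to one if and only if $L/\sqrt N\to0$. For $1\ll L\ll\sqrt N$ the squared overlap falls short of one by $L^4/48N^2$, while the error of the Tomonaga density wave is of smaller order. For $L\gg\sqrt N$ all the states with one ejected electron together carry a weight $O(N/L^2)$.
\end{abstract}

\maketitle

Electrons in a parabolic dot and a strong magnetic field form a compact droplet at filling factor $\nu=1$. Its excitations have long served as a model both of artificial atoms and of quantum Hall edges \cite{Stone,SWS,MYJ,GPS,CTZ,RM,FBS}. Oaknin, Mart\'{\i}n-Moreno, Palacios and Tejedor \cite{O} proposed that the lowest state with $L\le N$ additional units of angular momentum is a magnetoexciton, an electron-hole pair with the center of mass at rest. Their wave function is exact for $L\le3$. Its overlap with numerically exact states of 10 and 20 electrons exceeds $0.99$ in every tabulated case except $L=N=20$. These data leave open what happens in a large droplet.

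In this paper we find the range of $L$ in which this state is asymptotically exact, obtain its error, and show that a simpler state does better. The proof rests on two facts. A nearly uniform displacement of the edge almost commutes with the interaction, so that long edge waves are hard to emit. Emitting one also costs an energy proportional to its angular momentum, which we establish by induction on $L$. At the end we treat shorter wavelengths, where the picture breaks down.

We consider $N$ polarized electrons in the lowest Landau level, with orbitals $z^m/\sqrt{m!}$, $m\ge0$, and weight $e^{-|z|^2}d^2z/\pi$. The compact state $\Phi$ fills the orbitals $m<N$ and has angular momentum $M_0$. Let $\cH_L$ be the subspace with $M=M_0+L$. The confinement is constant there, so only $H=\sum_{i<j}V_{ij}$ matters. Here $V$ is either the Coulomb interaction $1/|z_1-z_2|$ or the contact interaction, that is, the projector on relative angular momentum one. We denote by $E_L$ the lowest eigenvalue in $\cH_L$, by $N_E=\sum_{m\ge N}c_m^\dagger c_m$ the number of ejected electrons, and by $P_1$ the projector on $N_E=1$. We compare three operators,
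\[
J_L^\dagger=\sum_m\sqrt{\frac{m!}{(m+L)!}}\,c^\dagger_{m+L}c_m,\qquad
S_L^\dagger=\sum_m\sqrt{\frac{(m+L)!}{m!}}\,c^\dagger_{m+L}c_m,\qquad
T_L^\dagger=\sum_m c^\dagger_{m+L}c_m .
\]
They create the magnetoexciton \cite{O}, the multipole wave \cite{Stone} and Tomonaga's density wave \cite{Tom}. The normalized states they produce from $\Phi$ are called $J$, $S$ and $T$. The center-of-mass operators $S_1^\dagger$ and $S_1$ commute with $H$ \cite{TK}.

Let us recall the closest results. Giovanazzi, Pitaevskii and Stringari \cite{GPS} computed the variational energy of $S$ and expected it to become exact at fixed $L$. Cappelli, Trugenberger and Zemba \cite{CTZ} bosonized $H$ in terms of the $T_j^\dagger$ by expanding in the inverse radius, and pointed to $L\ll\sqrt N$ as the domain of edge waves. Fern, Bondesan and Simon \cite{FBS} constrained the higher orders, assuming locality. At larger $L$, edge reconstruction \cite{CW} is seen numerically to displace the one-hole state \cite{YM,Tor}. To our knowledge, no bound on the overlaps that is uniform in $L$ has been available. Such a bound does not follow from perturbation theory in norm. For the contact interaction, for example, the corrections to the free-boson energies are of order $L^5N^{-5/2}$, and exceed the gap $L^2N^{-3/2}$ once $L\gg N^{1/3}$.

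To state the result we put
\[
\kappa=L/\sqrt N,\qquad \Lambda=\ln 2L,\qquad \delta=\kappa^2\big(\kappa+\Lambda/\sqrt L\big),\qquad
\lambda=\lambda_L=\begin{cases}N^{-1/2}&\text{(Coulomb)},\\ L^2N^{-3/2}&\text{(contact)}.\end{cases}
\]
The letters $c,C$ stand for positive constants independent of $N$ and $L$. Note that $\delta\le C\kappa^2$ for $\kappa\le1$.

\medskip
\noindent\emph{Theorem.} For either interaction there is a $\kappa_0>0$ such that the following holds for $2\le L\le N$ and any normalized lowest state $\Psi$ of $\cH_L$.

i) If $\kappa\le\kappa_0$, then $\Psi$ is nondegenerate, has its center of mass at rest, and lies at least $c\lambda$ below the rest of the spectrum in $\cH_L$. Moreover
\[
1-|\langle T|\Psi\rangle|^2\le C\delta^2,\qquad |E_L-E_0-\omega_L|\le C\delta|\omega_L| ,
\]
with $\omega_L$ defined after Eq.~(\ref{dg}).

ii) If $\kappa\le\kappa_0$, then $1-|\langle J|\Psi\rangle|^2\le C\kappa^4$. When $L\to\infty$ and $\kappa\to0$,
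\[
1-|\langle J|\Psi\rangle|^2=\frac{L^4}{48N^2}\,[1+o(1)],\qquad 1-|\langle T|\Psi\rangle|^2=o\Big(\frac{L^4}{N^2}\Big).
\]
The statements about $J$ hold also for $S$.

iii) If $N\to\infty$ with $\kappa$ in a compact subset of $(0,\infty)$, then $\limsup|\langle J|\Psi\rangle|<1$.

iv) In all cases $\|P_1\Psi\|^2\le CN/L^2$.

\noindent In particular, as $N\to\infty$, $|\langle J|\Psi\rangle|\to1$ \emph{if and only if} $L/\sqrt N\to0$.
\medskip

We begin the proof with the matrix elements. Write $\langle m_1m_2|V|m_3m_4\rangle=v(k,y,s)$, where $k=m_3-m_1$, $y=m_3-m_2$ and $P=m_1+m_2=2N+s$. Thus $m_{1,2}=[P\pm(y-k)]/2$ and $m_{3,4}=[P\pm(y+k)]/2$, and
\[
H=\tfrac14\sum A_{m_1m_2,m_3m_4}\,c^\dagger_{m_1}c^\dagger_{m_2}c_{m_4}c_{m_3},\qquad
A_{m_1m_2,m_3m_4}=A(k,y,s)=v(k,y,s)-v(y,k,s).
\]
The contact interaction projects on $(z_1-z_2)(z_1+z_2)^{P-1}$, so
\begin{equation}
v=\frac{y^2-k^2}{P}\,\frac{2^{-P}P!}{\sqrt{m_1!m_2!m_3!m_4!}} .\label{vc}
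\end{equation}
For the Coulomb interaction we put $z_1/z_2=e^{\xi+i\theta}$ and integrate over $|z_1|^2+|z_2|^2$. With $\alpha,\beta=1+(P\pm y)/2$ this gives
\begin{gather}
v=b\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,e^{ik\theta}\int d\xi\,\rho(\xi)h_\theta(\xi),\qquad
h_\theta(\xi)=\Big(1-\frac{\cos\theta}{\cosh\xi}\Big)^{-1/2},\label{vC}\\
b=\frac{\Gamma(P+3/2)}{\Gamma(P+2)}\frac{\Gamma(\alpha)\Gamma(\beta)}{\sqrt{m_1!m_2!m_3!m_4!}},\qquad
\rho(\xi)=\frac{\Gamma(P+2)}{\Gamma(\alpha)\Gamma(\beta)}\frac{2e^{y\xi}}{(2\cosh\xi)^{P+2}} .\nonumber
\end{gather}
Here $\rho$ is the probability density of $\frac12\ln(X/Y)$ for independent gamma variables of shapes $\alpha,\beta$. We use these formulas also for noninteger arguments. They are even in $k$ and in $y$.

For integer $k$, real $m_i\ge0$ and $N\le P\le3N$ one has
\begin{equation}
|v|\le G(k)=CN^{-1/2}e^{-ck^2/N}\ln\Big(2+\frac{\sqrt N}{1+|k|}\Big),\qquad
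\sum_k\big[G(k)+|k|G(k)^2\big]\le C .\label{G}
\end{equation}
Indeed, $(\ln\Gamma)''(x)\ge1/x$ bounds Eq.~(\ref{vc}) by $CN^{-1/2}e^{-c(k^2+y^2)/N}$, with no logarithm. It also gives $b\le CN^{-1/2}e^{-ck^2/N}$. Since $h_\theta=(1+e^{-2|\xi|})^{1/2}/|1-e^{-|\xi|+i\theta}|$, the Fourier coefficients of $h_\theta$ for $k\ge0$ are
\begin{equation}
\hat h_k(\xi)=(1+e^{-2|\xi|})^{1/2}\sum_{n\ge0}q_nq_{n+k}\,e^{-(2n+k)|\xi|},\qquad q_n=4^{-n}\binom{2n}{n}\le\frac1{\sqrt{n+1}} .\label{hk}
\end{equation}
Hence $0\le\hat h_k\le C\ln[2+1/((k+1)|\xi|)]$. The density of $\ln X$ is at most $C\sqrt\alpha$, so $\rho\le C\sqrt N$, and Eq.~(\ref{G}) follows.

Near the edge we need finer estimates. Let $\kappa\le\bar\kappa$ for a fixed $\bar\kappa\ge1$, on which constants may depend, and let $N$ be large. For a function $f$ on a cube $[-4L,4L]^n$, let $\nw f$ be the infimum of the total variations of the measures $\mu$ such that $f(x)=\int e^{i\varphi\cdot x}d\mu(\varphi)$ on the cube. This norm dominates $\sup|f|$, is submultiplicative, and does not grow when a variable is multiplied by $u\in[0,1]$. A coordinate has norm $4L$, as the Fourier series of a triangular wave shows. Taylor expansion then gives $\nw f\le C\sup|f|$ for $f$ holomorphic in a polydisc of radii at least $8L$, the supremum being over the polydisc. If $f$ is even in a variable of radius $R$, differentiating in that variable multiplies the bound by $CL/R^2$. We claim that
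\begin{equation}
\nw A+N\nw{\partial_sA}\le C\lambda\Lambda,\qquad
\nw{\partial_k\partial_sA}=\nw{\partial_y\partial_sA}\le\frac{C\lambda}N,\qquad
\nw{\partial_k\partial_yA}\le\frac{C\lambda\kappa^3}{L^2}.\label{K}
\end{equation}
By Cauchy's estimate in $s$ it suffices to bound $A$, $\partial_kA$ and $\partial_k\partial_yA$, as functions of $(k,y)$, by $C\lambda\Lambda$, $C\lambda$ and $C\lambda\kappa^3/L^2$ for each complex $s$ with $|s|\le N/2$. Let $\mathcal D$ be the polydisc $|k|,|y|\le8\bar\kappa\sqrt N$, $|s|\le N/2$.

For the contact interaction, Stirling's formula gives on $\mathcal D$
\begin{equation}
A=\frac{2(y^2-k^2)}{P}\sqrt{\frac2{\pi P}}\;e^{-(k^2+y^2)/2P}\,[1+O(1/N)]=O(N^{-1/2}).\label{Ac}
\end{equation}
The Taylor series of $A$ in $k^2$ and $y^2$ is antisymmetric, so it has neither a constant nor a $k^2y^2$ term. The three norms are therefore at most $C\lambda$, $C\lambda/L$ and $C\lambda\kappa^4/L^2$.

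For the Coulomb interaction, Stirling's formula gives $|\rho|\le C\sqrt Ne^{-\sqrt N|\xi|}$ on $\mathcal D$, and $\int\rho=1$ by continuation. Also $h_\theta\le C+C(\theta^2+\xi^2)^{-1/2}$ and $|h_\theta(\xi)-h_\theta(0)|\le C\xi^2/|\theta|^3$. Let $u_\theta$ equal $h_\theta(0)=(\sqrt2|\sin\frac\theta2|)^{-1}$ for $|\theta|>N^{-1/2}$ and vanish otherwise. Then $r_\theta=\int\rho h_\theta\,d\xi-u_\theta$ is even in $y$, and
\[
\int\sup_{\mathcal D}|r_\theta|\,d\theta\le C,\qquad \int|\theta|\sup_{\mathcal D}|r_\theta|\,d\theta\le CN^{-1/2}.
\]
Write $v=b\,[U(k)+Z(k,y,s)]$, where $U$ and $Z$ are the Fourier integrals of $u_\theta$ and $r_\theta$. The factor $b$ is even in $k$ and $y$, and remains holomorphic and $O(\lambda)$ when the radius in $y$ is enlarged to $N/2$. Using also $\nw{e^{ik\theta}-1}\le\min(2,4L|\theta|)$, we obtain, up to constants,
\begin{align*}
&\nw b\le\lambda, &&\nw{\partial_kb}\le\lambda L/N, &&\nw{\partial_yb}\le\lambda L/N^2, &&\nw{\partial_k\partial_yb}\le\lambda L^2/N^3,\\
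&\nw Z\le1, &&\nw{\partial_kZ}\le N^{-1/2}, &&\nw{\partial_yZ}\le L/N, &&\nw{\partial_k\partial_yZ}\le LN^{-3/2},\\
&\nw U\le\ln N, &&\nw{U'}\le1, &&\nw{U-U(0)}\le\Lambda .
\end{align*}
Leibniz's rule gives $\nw{\partial_kv}\le C\lambda$, $\nw{\partial_yv}\le C\lambda L/N$ and $\nw{\partial_k\partial_yv}\le C\lambda LN^{-3/2}=C\lambda\kappa^3/L^2$. Finally, $\nw{v-b(0,0,s)U(0)}\le C\lambda(\Lambda+\kappa^2\ln N)\le C\lambda\Lambda$, and the subtracted constant cancels in $A$. This proves Eq.~(\ref{K}).

The dispersion is governed by the even function $g(k)=A(k,0,0)$. For integers $1\le k\le\sqrt N$,
\begin{equation}
g(k)-g(k+1)=\big[1+O(k/\sqrt N)\big]\times\begin{cases}[\pi\sqrt N(k+\frac12)]^{-1}&\text{(Coulomb)},\\[2pt] (2k+1)/(\sqrt\pi N^{3/2})&\text{(contact)}.\end{cases}\label{dg}
\end{equation}
The second line follows from Eq.~(\ref{Ac}) and analyticity. For the first, direct integration gives $U(k)-U(k+1)=\sqrt2/[\pi(k+\frac12)]+O(N^{-1/2})$, while $b=(2N)^{-1/2}[1+O(k^2/N)]$. The increments of $Z$, of $b$ and of the exchange term $v(0,k,0)$ each contribute $O(1/N)$. For $b$ we use $U+Z\le C\ln(2+\sqrt N/k)$, shown after Eq.~(\ref{hk}). We define
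\[
\omega_k=k\,[g(k)-g(1)] .
\]
Up to a factor $1+O(k/\sqrt N)$, this is the dispersion law of Ref.~\cite{GPS}. For small $\kappa_0$ and $\kappa\le\kappa_0$, Eq.~(\ref{dg}) implies $|\omega_L|\ge cL\lambda$ and
\begin{align}
\omega_{L-j}+\omega_j-\omega_L\ge j[g(j)-g(L)]&\ge c_0j\lambda &&(1\le j\le L/2),\label{conc}\\
|(\omega_{k+1}-\omega_k)-(\omega_L-\omega_{L-1})|&\le C\lambda\ln(2L/k) &&(1\le k<L).\label{vel}
\end{align}
The rest of the interaction is $w=A(k,y,s)-g(k)+g(y)=w_1+w_2$, where $w_1=\int_0^k\!\int_0^y\partial_k\partial_yA|_{s=0}$ and $w_2=\int_0^s\partial_sA$. From Eq.~(\ref{K}),
\begin{equation}
\nw{\partial_kw_1}\le C\lambda\kappa^3/L,\qquad \nw{w_2}\le C\lambda\Lambda L/N,\qquad \nw w+L\nw{\nabla w}\le C\lambda\kappa^2 .\label{w}
\end{equation}

Normal ordering $H$ with respect to $\Phi$ produces the Hartree-Fock energies $\epsilon_m=\sum_{m'<N}A_{mm',mm'}$. Translation invariance fixes their differences. Take the element of $[V,S_1]=0$ between the antisymmetric pairs $(m,m')$ and $(m+1,m')$, and sum over $m'<N$. The sum telescopes to $\sqrt{m+1}\,(\epsilon_m-\epsilon_{m+1})=\sqrt N A_{m,N;m+1,N-1}$, that is,
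\begin{equation}
\epsilon_m-\epsilon_{m+1}=F(y)\equiv(1+y/N)^{-1/2}A(1,y,y-1),\qquad y=m+1-N .\label{F}
\end{equation}

We next collect the facts about operators that we need. For $L\le N$ the Slater determinants in $\cH_L$ are labelled by all partitions of $L$. Identifying them with Schur functions turns $T_j^\dagger$ into multiplication by the $j$th power sum \cite{Stone,Mac}. In these subspaces $[T_j,T_k^\dagger]=j\delta_{jk}$, and the vectors $T^\dagger_{j_1}\cdots T^\dagger_{j_r}\Phi$ form an orthogonal basis. Let $n_j=T_j^\dagger T_j/j$, and let $\sigma=\sum_{j\le L/2}n_j$ count the soft bosons in $\cH_L$. A product of $r$ one-body operators ejects at most $r$ electrons. The spectral projectors of $N_E$ and $\sum_jn_j$ are therefore ordered, and $N_E\le\sum_jn_j$. A partition has at most one part exceeding $L/2$, so
\begin{equation}
N_E\le1+\sigma,\qquad 1-|T\rangle\langle T|\le\sigma .\label{sig}
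\end{equation}

Normal-ordered terms acting between subspaces up to $\cH_L$ involve only the orbitals $N-L\le m<N+L$. We say that a family of kernels on these orbitals, indexed by $j$, has \emph{mass} $\mu$ if it is an integral of $\beta_j(\varphi)\exp(i\sum_a\varphi_am_a)$, with $|\beta_j|\le1$, against a measure of total variation at most $\mu$ that does not depend on $j$. Let $O_j$ be normal-ordered $r$-body operators ($r=1,2$) with such kernels, lowering $M$ by $j$. Let $O$ be a normal-ordered two-body operator of mass $\mu$ raising $M$ by one. Then, for $\psi\in\cH_L$ and $\psi'\in\cH_{L-1}$,
\begin{equation}
\sum_{j\ge1}\|O_j\psi\|^2\le C\mu^2L^{2r-1}\|N_E^{1/2}\psi\|^2,\qquad
|\langle\psi|O|\psi'\rangle|\le C\mu L\,\|N_E^{1/2}\psi\|\,\|N_E^{1/2}\psi'\| .\label{op}
\end{equation}
By Minkowski's inequality it is enough to consider one plane wave. Split each field $\sum_me^{i\varphi m}c_m$ into its particle and hole parts, both of norm $\sqrt L$. If $a$ is such a part, or its adjoint, and annihilates $\Phi$, then $\|a\psi\|=\|N_E^{1/2}\psi\|$, because off-diagonal terms change $M$. A monomial that lowers $M$ ends with such a factor, and the vectors $O_j\psi$ are mutually orthogonal. This gives the first bound. A quartic monomial that raises $M$ by exactly one ends with such a factor and begins with the adjoint of another. This gives the second.

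We can now show that soft bosons are hard to emit. Put $R_j=[H,T_j]+\omega_jT_j$ for $1\le j\le L$. The commutator is a two-body operator. For $m_3+m_4=m_1+m_2+j$ its kernel is
\[
K_j=A_{m_1m_2;m_3-j,m_4}+A_{m_1m_2;m_3,m_4-j}-A_{m_1+j,m_2;m_3m_4}-A_{m_1,m_2+j;m_3m_4},
\]
where terms with a negative index are absent. Near the edge, put $y\pm k$ equal to $m_3-m_4$ and $m_1-m_2$ respectively, and $s=m_1+m_2-2N$. Then
\[
K_j=\int_{-j/2}^{j/2}\!\int_{-j/2}^{j/2}\partial_k\partial_yA(k+u,y+u',s)\,du\,du'-\sum_\pm\int_0^j\partial_sA(k\pm\tfrac j2,y\mp\tfrac j2,s+u)\,du .
\]
By Eq.~(\ref{K}), this is $j^2$ times a family of mass $C\lambda\kappa^3/L^2$, plus $j$ times a family of mass $C\lambda\Lambda/N$. Normal ordering adds the term $\sum_m\tau_j(m)c^\dagger_mc_{m+j}$, where another telescoping sum gives
\[
\tau_j(m)=\epsilon_m-\epsilon_{m+j}-\sum_{m'=N-j}^{N-1}A_{m,m'+j;m+j,m'} .
\]
With $y=m-m'$ and $s'=m+m'+j-2N$, Eq.~(\ref{F}) turns this into
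\[
\tau_j(m)+\omega_j=\sum_{m'=N-j}^{N-1}\Big\{\big[(1+y/N)^{-1/2}-1\big]A(1,y,y-1)+w(1,y,y-1)-w(j,y,s')\Big\}.
\]
The terms in $w_1$ are $-\int_1^j\partial_kw_1\,dk$. By Eqs.~(\ref{K}) and (\ref{w}), $\tau_j+\omega_j$ is thus $j^2$ times a family of mass $C\lambda\kappa^3/L$, plus $j$ times a family of mass $C\lambda\Lambda L/N$. We apply Eq.~(\ref{op}) to the four families, using $j^4/j^3\le L$ and $j^2/j^3\le1$. For $\psi\in\cH_L$ we find
\begin{equation}
\sum_{j=1}^Lj^{-3}\|R_j\psi\|^2\le C\lambda^2\Big(\kappa^6+\frac{\Lambda^2L^3}{N^2}\Big)\|N_E^{1/2}\psi\|^2\le C\lambda^2\delta^2\|N_E^{1/2}\psi\|^2 .\label{R}
\end{equation}

The second ingredient compares consecutive energies. Let $\kappa\le\kappa_0$, and let $\psi$ be a normalized lowest state of $\cH_{L-1}$ whose soft boson number $\langle\sigma\rangle_\psi$, as defined in that subspace, is at most $1/4$. We claim that
\begin{equation}
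E_L-E_{L-1}\le\omega_L-\omega_{L-1}+C\lambda\big(\kappa^2+\langle\sigma\rangle_\psi^{1/2}\big).\label{step}
\end{equation}
The trial state is $B\psi$, where $B=\sum_m(m+1-N)c^\dagger_{m+1}c_m$. Since $B\Phi=0$ and $[B,T_k^\dagger]=kT^\dagger_{k+1}$, we have $B=\sum_kT^\dagger_{k+1}T_k$. Schwarz's inequality and $\sum_kT_k^\dagger T_k=M-M_0$ give $\|B\|\le L$ on $\cH_{L-1}$. Projecting on $T$ and using Eq.~(\ref{sig}) gives $\|B\psi\|^2\ge\frac34L(L-1)$. The variational principle reads
\[
E_L-E_{L-1}\le\langle B\psi|[H,B]\psi\rangle/\|B\psi\|^2 .
\]
We split $H=E_0+H_0+W$, with $H_0=\sum_k\omega_kn_k$. Then $[H_0,B]=(\omega_L-\omega_{L-1})B+\sum_{k\le L-2}D_kT^\dagger_{k+1}T_k$ on $\cH_{L-1}$, where $kD_k^2\le C\lambda^2L$ by Eq.~(\ref{vel}). On this subspace $\sum_{k\le L-2}n_k\le2\sigma$, so the last sum contributes at most
\[
\Big(\sum_k\|T_{k+1}B\psi\|^2\Big)^{1/2}\Big(\sum_{k\le L-2}kD_k^2\langle n_k\rangle_\psi\Big)^{1/2}\le C\lambda L^2\langle\sigma\rangle_\psi^{1/2}.
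\]

To treat $W$, put $\gamma_k=g(k)-g(1)$ and add to $H_0=\sum_{k\ge1}\gamma_kT_k^\dagger T_k$ the vanishing term $\frac12\gamma_0(\sum_mc_m^\dagger c_m-N)^2$. By Wick's theorem the result has the normal-ordered two-body kernel $g(k)-g(y)$. Its one-body energies are $\pm(\gamma_0/2+\sum_{k=1}^n\gamma_k)$ at $m=N+n$ and $m=N-1-n$ respectively. Hence $W$ has the two-body kernel $w$, and one-body energies $\eta_m$ with
\[
\eta_{m+1}-\eta_m=-F(y)-\gamma_y=-w(1,y,y-1)+O(\lambda\Lambda L/N)=O(\lambda\kappa^2),\qquad y=m+1-N .
\]
The coefficient of $B$ vanishes at $m=N-1$. Therefore $B$ commutes with $N_E$, and commutation with $B$ preserves normal order. The two-body kernel of $[W,B]$, for $m_1+m_2=m_3+m_4+1$, is
\begin{multline*}
(m_3+1-N)w_{m_1m_2;m_3+1,m_4}+(m_4+1-N)w_{m_1m_2;m_3,m_4+1}\\
-(m_1-N)w_{m_1-1,m_2;m_3m_4}-(m_2-N)w_{m_1,m_2-1;m_3m_4}.
\end{multline*}
The four coefficients have norm $O(L)$ and add up to one, and the arguments of $w$ differ by $O(1)$. The mass is thus at most $C(\nw w+L\nw{\nabla w})\le C\lambda\kappa^2$. The one-body part of $[W,B]$ has coefficients $O(L\lambda\kappa^2)$ and only moves existing particles or holes. Using Eq.~(\ref{op}) for the former part, Schwarz's inequality for the latter, and $\langle N_E\rangle_\psi\le5/4$, we get $|\langle B\psi|[W,B]\psi\rangle|\le C\lambda\kappa^2L^2$. This proves Eq.~(\ref{step}).

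Statement i) now follows by induction, with the pull-through method that Fr\"ohlich used for soft bosons in field theory \cite{Fro}. Suppose that the lowest states of every $\cH_{L'}$ with $L'<L$ satisfy $\langle\sigma\rangle\le C_1\delta_{L'}^2$. This is trivial for $L'=1$. Once $C_1$ is fixed, we can take $\kappa_0$ so small that Eq.~(\ref{step}) applies at each step, with an error below $c_0\lambda_L/2$. Adding $j$ steps and using Eq.~(\ref{conc}),
\begin{equation}
E_{L-j}+\omega_j-E_L\ge c_0j\lambda/2\qquad(1\le j\le L/2).\label{cost}
\end{equation}
Let $\psi\in\cH_L$ be any normalized eigenstate with energy $E\le E_L+c_0\lambda/4$. By the definition of $R_j$,
\begin{equation}
(H+\omega_j-E)\,T_j\psi=R_j\psi .\label{pull}
\end{equation}
Since $T_j\psi\in\cH_{L-j}$, Eq.~(\ref{cost}) gives $\|T_j\psi\|\le4\|R_j\psi\|/(c_0j\lambda)$ for $j\le L/2$. Equations (\ref{R}) and (\ref{sig}) then yield
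\[
\langle\sigma\rangle_\psi=\sum_{j\le L/2}\|T_j\psi\|^2/j\le C_2\delta^2\big(1+\langle\sigma\rangle_\psi\big),
\]
where $C_2$ does not depend on $C_1$. The choice $C_1=2C_2$, with $\kappa_0$ small, closes the induction.

By Eq.~(\ref{sig}), every such $\psi$ has $1-|\langle T|\psi\rangle|^2\le C_1\delta^2\le1/4$. Two orthogonal states cannot both do so, which proves uniqueness and the gap. Equation (\ref{cost}) with $j=1$ gives $E_L<E_{L-1}$, so $S_1\Psi=0$. Finally, $T_L\Psi=\sqrt L\langle T|\Psi\rangle\Phi$. Equations (\ref{pull}) and (\ref{R}) with $j=L$ therefore give $|E_L-E_0-\omega_L|\le C\delta L\lambda\le C\delta|\omega_L|$.

For statement ii), use the basis $|m\rangle=c^\dagger_{m+L}c_m\Phi$, $N-L\le m<N$, and the centered coordinate $x_m=m-N+(L+1)/2$. Consecutive amplitudes of $J$ have the ratio $[1+L/(m+1)]^{-1/2}$. For bounded $\kappa$ we thus have
\begin{equation}
\langle m|J\rangle\propto\exp\big[-Lx_m/2N+O(L^3/N^2)\big].\label{amp}
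\end{equation}
The amplitudes of $S$ are the reciprocals, and those of $T$ are constant. The mean of $x_m^2$ is $(L^2-1)/12$. Hence $J$ and $S$ each make an angle $L\sqrt{(L^2-1)/48}\,N^{-1}[1+O(\kappa^2)]$ with $T$. The angle between $T$ and $\Psi$ is $O(\delta)$, and $\delta=o(\kappa^2)$ when $L\to\infty$ and $\kappa\to0$. The triangle inequality for angles between rays proves ii).

Let us now leave the long-wavelength region. For any $L\le N$,
\[
\langle m|H-E_0|m'\rangle=\delta_{mm'}\cE_m+A(L,m-m',m+m'+L-2N),\qquad
\cE_m=\epsilon_{m+L}-\epsilon_m=-\sum_{m''=N-L}^{N-1}F(m-m'').
\]
By Eq.~(\ref{G}), the second term is a matrix of norm at most $LG(L)+\sum_yG(y)\le C$. The only other states reached from $|m\rangle$ have one more electron-hole pair, created while the original electron or hole is scattered. There are $k$ pairs of angular momentum $k$, and all the matrix elements involved have $N\le P\le3N$. The squared amplitudes out of $|m\rangle$ thus add up to at most $C\sum_{k\ge1}kG(k)^2\le C$. Each two-pair determinant is reached from at most four states $|m\rangle$. With $\cE=\sum_m\cE_m|m\rangle\langle m|$, Schwarz's inequality gives
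\begin{equation}
\|(H-E_0-\cE)P_1\|\le C .\label{P1}
\end{equation}

It remains to estimate $F$. For the contact interaction, Eq.~(\ref{G}) gives $\sum_y|F(y)|\le C$. For the Coulomb interaction the exchange part of $F$ is negative and has a bounded sum, again by Eq.~(\ref{G}). The direct part satisfies
\begin{equation}
F_d(y)=\frac1{\pi\sqrt N}\Big[\ln\frac N{\sqrt N+|y|}+O(1)\Big]\quad(|y|\le N/2),\qquad
F_d(y)\le\frac C{\sqrt{N+y}}\quad(|y|>N/2).\label{Fd}
\end{equation}
To see this, note that $q_nq_{n+1}=1/\pi n+O(n^{-2})$ in Eq.~(\ref{hk}), so $\hat h_1=(\sqrt2/\pi)\ln_+(1/|\xi|)+O(1)$. Put $d=(\sqrt N+|y|)/N$. The density $\rho$ is at most $C\sqrt N$ and is unimodal, with its maximum at $\tanh\xi=y/(P+2)$. Hence $\int_{|\xi|<t}\rho\le Ct/d$, and the mean of $\ln_+(1/|\xi|)$ is at most $\ln(1/d)+C$. For $|y|\le N/2$, the means and variances of $\ln X$ and $\ln Y$ give $\int|\xi|\rho\le Cd$, and Jensen's inequality supplies the matching lower bound. In that range $(1+y/N)^{-1/2}b=(2N)^{-1/2}[1+O(d)]$, and $d\ln(1/d)$ is bounded. This proves Eq.~(\ref{Fd}).

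To prove iii) we may assume that $\kappa$ converges to a finite positive limit, also called $\kappa$. By the estimates on $F$, the $\cE_m$ differ from one another by $O(1)$. Equation (\ref{P1}) then gives $\|(H-E')P_1\|\le C$ for some number $E'$. Consider the one-pair states with amplitudes
\[
f_m=L^{-1/2}e^{-Lx_m/2N},\qquad \chi_m=L^{-3/2}x_me^{Lx_m/2N}.
\]
They are orthogonal and have norms of order one. By Eq.~(\ref{amp}), $J=f/\|f\|+o(1)$. Suppose that $\Psi=f/\|f\|+o(1)$, up to a phase. From $(E_L-E')\langle f|\Psi\rangle=\langle(H-E')f|\Psi\rangle$ we get $|E_L-E'|\le C$, and so $\|(H-E_L)\chi\|\le C$. Since $\langle(H-E_L)\chi|\Psi\rangle=0$, this forces $\langle\chi|H|f\rangle\to0$.

We show that this limit is in fact negative. By Eq.~(\ref{K}), putting $s=0$ in the one-pair matrix and dropping the factor $(1+y/N)^{-1/2}$ in $F$ changes that matrix by $o(1)$ in norm. The $\cE_m$ then become even in $x_m$ and drop out of $\langle\chi|H|f\rangle$. We symmetrize the rest under $x_m\to-x_m$ and under $m\leftrightarrow m'$. With $y=m-m'$,
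\begin{align*}
\langle\chi|H|f\rangle&=\frac1{2L^2}\sum_{m,m'}y\sinh\Big(\frac{Ly}{2N}\Big)A(L,y,0)+o(1)\\
&\longrightarrow\frac1{2\kappa^2}\int_{-\kappa}^{\kappa}(\kappa-|x|)\,x\sinh\Big(\frac{\kappa x}2\Big)A_\infty(\kappa,x)\,dx ,
\end{align*}
where $A_\infty$ is the limit of $\sqrt NA$ at $y\simeq x\sqrt N$, and Eq.~(\ref{G}) justifies dominated convergence. For the contact interaction, $A_\infty<0$ on $|x|<\kappa$ by Eq.~(\ref{Ac}). For the Coulomb interaction, $\sqrt Nb\to e^{-\kappa^2/4}/\sqrt2$, and $\zeta=\sqrt N\xi$ becomes Gaussian with mean $x/2$ and variance $1/2$. Equation (\ref{hk}) is a Riemann sum for
\[
\frac{\sqrt2}{\pi}K_0(\kappa|\zeta|)=\frac1{\sqrt2\,\pi}\int_0^\infty\frac{du}u\,e^{-\kappa^2/4u-u\zeta^2}.
\]
Averaging over $\zeta$, putting $t=u/(1+u)$, and treating the exchange term likewise, we find
\[
A_\infty(\kappa,x)=\frac1{2\pi}\int_0^1\frac{dt}{t\sqrt{1-t}}\Big[e^{-(\kappa^2/t+tx^2)/4}-e^{-(x^2/t+t\kappa^2)/4}\Big].
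\]
This too is negative for $0<|x|<\kappa$. The contradiction proves iii).

Finally, we prove iv) by comparing energies. We may assume that $\kappa$, and hence $N$, exceeds a large constant. The estimates on $F$ limit the energy gained by one pair:
\begin{equation}
-\cE_m\le C\quad\text{(contact)},\qquad -\cE_m\le\frac\kappa\pi\Big(\frac12\ln N-\ln\kappa+C\Big)\quad\text{(Coulomb)}.\label{one}
\end{equation}
Here terms with $|y|>N/2$ occur only if $L>N/2$, and then add up to $O(\sqrt N)=O(\kappa)$.

First let $L\le c_1N$, with $c_1$ small. Move the outermost $n=\lfloor\kappa\rfloor$ electrons of $\Phi$ outwards by $\lfloor L/n\rfloor$ or $\lfloor L/n\rfloor+1$ orbitals each. Give the larger shifts to the outer electrons, and make the shifts add up to $L$. The energy of this determinant is $E_0$, minus a sum of $L$ values $F(y)$ with $|y|\le3\sqrt N$, plus $O(n^2)$ diagonal elements of $A$. The sum for each electron includes the range $1\le y\le\sqrt N/2$. Equations (\ref{G}), (\ref{Ac}) and (\ref{Fd}) give
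\begin{equation}
E_0-E_L\ge c\kappa-\frac{C\kappa^2}{\sqrt N}\quad\text{(contact)},\qquad
E_0-E_L\ge\frac\kappa\pi\Big(\frac12\ln N-C\Big)-\frac{C\kappa^2\ln N}{\sqrt N}\quad\text{(Coulomb)}.\label{many}
\end{equation}
Since $\kappa/\ln\kappa$ is increasing, $\kappa N^{-1/2}\ln N\le4c_1\ln\kappa$ for large $N$. For small $c_1$ and large $\kappa$, Eqs.~(\ref{one}) and (\ref{many}) imply
\begin{equation}
E_0+\min_m\cE_m-E_L\ge c\kappa .\label{sep}
\end{equation}

If $L>c_1N$, applying $S_1^\dagger$ repeatedly shows that $E_L\le E_{\lfloor c_1N\rfloor}$. Then $E_0-E_L$ is at least $c\sqrt N$ (contact) or $c\sqrt N\ln N$ (Coulomb), while $-\cE_m$ is at most $C$ or $C\sqrt N$. So Eq.~(\ref{sep}) still holds. Projecting the eigenvalue equation gives
\[
(E_0+\cE-E_L)P_1\Psi=-P_1(H-E_0-\cE)\Psi .
\]
The right side has norm at most $C$ by Eq.~(\ref{P1}). Hence $\|P_1\Psi\|\le C/\kappa$, and the proof is complete.

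These results do not conflict with the overlaps tabulated in Ref.~\cite{O}, because the regime $1\ll L\ll\sqrt N$ is out of reach for $N\le20$. The expansion (\ref{amp}) can already be checked there. It gives $1-|\langle S|J\rangle|^2\simeq L^2(L^2-1)/12N^2$, or overlaps $0.99875$ and $0.9925$ for $N=20$ and $L=2,3$. The tabulated values are $0.998749$ and $0.992503$. The advantage of $J$ over $S$, however, does not persist in large droplets. The two err by the same amount in opposite directions, and the exact state lies close to their geometric mean $T$. Nor does $\langle N_E\rangle$ stay near one throughout $L\le N$, since iv) gives $\langle N_E\rangle\ge2-CN/L^2$. We have not evaluated the constants, and for $L$ of order $\sqrt N$ we have excluded $J$ but not every one-pair state.

In summary, the magnetoexciton is asymptotically the lowest state of a $\nu=1$ droplet precisely when its wavelength along the edge is much longer than the magnetic length. Throughout that range the edge-wave dispersion law gives the exact leading energy, and for $L\gg1$ the Tomonaga state is more accurate than both $J$ and $S$. At much shorter wavelengths no state with a single ejected electron retains a finite overlap.

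\end{document}
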